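# A uniform Pythagorean theorem for random matrices with independent columns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a random matrix with independent mean-zero columns, and let $D$ be the diagonal matrix of their Euclidean norms. If the columns have subgaussian norm at most $K$, we prove that $\mathbb E\sup_{x\in T}\big||Ax|-|Dx|\big|\le CK\gamma(T)$, where $\gamma(T)$ is the Gaussian complexity of $T$. This settles a conjecture of Plan and Vershynin, who proved it for columns of constant norm. We deduce it from a chaining inequality valid for arbitrary independent mean-zero columns. For $\psi_\alpha$ columns, $1\le\alpha\le2$, the same inequality bounds the deviation by the width of $T$ with respect to the corresponding canonical process.

## 1. Introduction

Write $|\cdot|$ for the Euclidean norm and $|\cdot|_r$ for the $\ell_r$ norm. For a random variable or vector $\xi$, put $\|\xi\|_q=(\mathbb E|\xi|^q)^{1/q}$. For a real random variable $\xi$ and a random vector $X$, put
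$$\|\xi\|_{\psi_\alpha}=\inf\{s>0:\mathbb E e^{|\xi/s|^\alpha}\le2\},\qquad \|X\|_{\psi_\alpha}=\sup_{|z|\le1}\|\langle X,z\rangle\|_{\psi_\alpha}.$$
For a nonempty bounded set $T\subset\mathbb R^n$ and a standard Gaussian vector $g$, let
$$w(T)=\mathbb E\sup_{x\in T}\langle g,x\rangle,\qquad \gamma(T)=\mathbb E\sup_{x\in T}|\langle g,x\rangle|,\qquad \operatorname{rad}_r(T)=\sup_{x\in T}|x|_r .$$
The constants $C,c>0$ are absolute, and $C_\alpha,c_\alpha>0$ depend only on $\alpha$. They may change from line to line.

Throughout, $A$ is an $m\times n$ random matrix with independent mean-zero columns $A_1,\dots,A_n$. We set
$$D=\operatorname{diag}(|A_1|,\dots,|A_n|),\qquad \operatorname{dev}(A,T)=\sup_{x\in T}\big||Ax|-|Dx|\big|.$$

### 1.1. Previous results

Plan and Vershynin [PV, Theorem 1.3] proved that if $\|A_i\|_{\psi_2}\le K$ and $|A_i|=\lambda$ almost surely for all $i$, then
$$\mathbb E\sup_{x\in T}\big||Ax|-\lambda|x|\big|\le CK\gamma(T),\tag{1}$$
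together with a corresponding tail bound. They conjectured [PV, Section 6] that $\mathbb E\operatorname{dev}(A,T)\le C(K)\gamma(T)$ without any assumption on the column norms.

Diao, Hu, Ulyanov and Wang [DHUW, Theorem 1.2] extended (1) to columns with $\|A_i\|_{\psi_\alpha}\le K$, $0<\alpha\le2$, again assuming $|A_i|=\lambda$. Their bound is
$$C_\alpha K\big(\gamma_\alpha(T,\ell_2)+\operatorname{rad}_2(T)\big).\tag{2}$$
Here Talagrand's functional is
$$\gamma_\alpha(T,\ell_r)=\inf\sup_{x\in T}\sum_{j\ge0}2^{j/\alpha}\operatorname{diam}_{\ell_r}\mathcal A_j(x).$$
The infimum is over increasing sequences of partitions of $T$ with $\#\mathcal A_0=1$ and $\#\mathcal A_j\le2^{2^j}$, and $\mathcal A_j(x)$ is the cell containing $x$.

Earlier, Bartl and Mendelson [BM] treated i.i.d. symmetric isotropic columns under a thin-shell assumption. For sets with $k_*=(\gamma(T)/\operatorname{rad}_2(T))^2\ge\log n$, they obtained the Gaussian bound on the distortion of squared norms, up to a thin-shell term and a factor $\log^{2/\alpha}(en/k_*)$. They need $\psi_\alpha$ moment growth only up to order $\log n$, and we do not claim to cover that setting.

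### 1.2. New results

Our first result proves the conjecture, with linear dependence on $K$.

**Theorem 1.** *If $\|A_i\|_{\psi_2}\le K$ for all $i$, then*
$$\mathbb E\operatorname{dev}(A,T)\le CK\gamma(T).$$
*Moreover, for every $u\ge0$, with probability at least $1-3e^{-u^2}$,*
$$\operatorname{dev}(A,T)\le CK\big(w(T)+u\operatorname{rad}_2(T)\big).$$

The main theorem of [PV] is the case $D=I$.

Theorem 1 follows from an inequality with no tail assumption. For a random vector $X$ in $\mathbb R^m$, define its weak moments by
$$\sigma_q(X)=\sup_{|z|\le1}\|\langle X,z\rangle\|_q .$$
Let $X=(X_t)_{t\in T}$ be a family of random vectors in $\mathbb R^m$ indexed by a finite set. Fix $p\ge2$ and write $p_k=2^kp$. A *$p$-chain* is a finite sequence of maps $\pi_0,\dots,\pi_N:T\to T$ with $\#\pi_k(T)\le e^{p_k}$ and $\pi_N=\mathrm{id}$. With the convention $X_{\pi_{-1}t}=0$, put
$$\Lambda_p(X)=\inf_{p\text{-chains}}\ \max_{t\in T}\sum_{k=0}^N\sigma_{p_k}\big(X_{\pi_kt}-X_{\pi_{k-1}t}\big).$$
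For real-valued processes this is a form of the moment chaining functional of Latała and Mendelson; see [LT].

**Theorem 2.** *Let $T$ be finite, and let $(X^i_t)_{t\in T}$, $i=1,\dots,n$, be independent families of mean-zero random vectors in $\mathbb R^m$. Put*
$$S_t=\sum_iX^i_t,\qquad Q_t=\Big(\sum_i|X^i_t|^2\Big)^{1/2}.$$
*Then, for every $p\ge2$,*
$$\Big\|\max_{t\in T}\big||S_t|-Q_t\big|\Big\|_p\le C\Lambda_p(S).$$

Taking $X^i_x=x_iA_i$ gives $S_x=Ax$ and $Q_x=|Dx|$.

For $0<\alpha\le 2$, let $\beta=\alpha/(\alpha-1)$ if $\alpha>1$ and $\beta=\infty$ otherwise. Set
$$M_p(T)=\gamma_2(T,\ell_2)+\gamma_\alpha(T,\ell_\beta)+\sqrt p\,\operatorname{rad}_2(T)+p^{1/\alpha}\operatorname{rad}_\beta(T).$$
Let $\eta$ have independent coordinates with density proportional to $e^{-|u|^\alpha}$, and put
$$W_\alpha(T)=\mathbb E\sup_{x\in T}|\langle\eta,x\rangle|.$$

**Theorem 3.** *Let $0<\alpha\le2$ and $p\ge2$, and suppose $\|A_i\|_{\psi_\alpha}\le K$ for all $i$.*

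*(a) We have $\|\operatorname{dev}(A,T)\|_p\le C_\alpha KM_p(T)$.*

*(b) If also $\big\||A_i|-\lambda\big\|_{\psi_\alpha}\le L$ for some $\lambda\ge0$ and all $i$, then*
$$\Big\|\sup_{x\in T}\big||Ax|-\lambda|x|\big|\Big\|_p\le C_\alpha(K+L)M_p(T).$$

*(c) If $1\le\alpha\le2$, then $\mathbb E\operatorname{dev}(A,T)\le C_\alpha KW_\alpha(T)$.*

Since $\beta\ge2$, we have $M_p(T)\le2\gamma_\alpha(T,\ell_2)+2p^{1/\alpha}\operatorname{rad}_2(T)$. Thus Theorem 3 contains (2).

For $\alpha<2$ it improves (2) even for normalized columns. For instance, take the set of $s$-sparse unit vectors and $1\le\alpha<2$. Then (2) has order at least $K(s\log(en/s))^{1/\alpha}$, while (c) gives $K\sqrt s\log^{1/\alpha}(en/s)$, the rate known for this particular set from [ALPT]. In Section 5 we show that (c) is sharp on every product $T_0\times T_0$ with $T_0$ symmetric.

Theorem 1 also clarifies the sparse example of [PV]. Suppose the entries of $A$ are independent, equal to $\pm1$ with probability $s/(2m)$ each, and zero otherwise. The distortion relative to $\sqrt s\,|x|$ need not tend to zero as $m\to\infty$ [PV, Section 2]. However, $K\le C/\sqrt{\log(1+m/s)}$ by [PV, Section 5], so
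$$\mathbb E\operatorname{dev}(A,T)\le \frac{C\gamma(T)}{\sqrt{\log(1+m/s)}}.$$
The persistent distortion therefore comes entirely from the column norms.

### 1.3. The obstacle and the method

The proof of (1) shows that $Z_x=|Ax|-|Dx|$ has subgaussian increments. This fails for general column norms. Take independent random signs and let
$$A_1=\varepsilon_1e_1,\qquad A_2=\varepsilon_2e_1,\qquad A_3=\sum_{j=2}^m\varepsilon'_je_j,$$
so that $K\le C$. Let $x=(1,1,0)$ and $y=(1,1,(m-1)^{-1/2})$. With probability $1/2$ we have $Z_x=-\sqrt2$ and $Z_y=1-\sqrt3$, although $|x-y|\to0$ as $m\to\infty$.

We instead use decoupling to reduce the problem to inner products $\langle X_s,Y_t\rangle$ of independent families, and we bound these relative to the random norms $|X_s|$ and $|Y_t|$. This requires approximations to $X_t$ that are never much longer than $X_t$ itself.

Choosing the shortest vector in each cell of a partition controls the length, but this random choice increases weak moments. Section 2 shows that weak moments can be reduced by subtracting a vector of small Euclidean norm. Section 3 uses this to construct the approximations.

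## 2. Reducing weak moments

**Lemma 4.** *Let $p\ge2$, let $d\ge1$ be an integer, and put $q=dp$. Every random vector $X$ in $\mathbb R^m$ with $\sigma_q(X)<\infty$ can be written as $X=U+V$, where $U,V$ are measurable functions of $X$ and*
$$\sigma_p(U)\le\frac{9\,\sigma_q(X)}{\sqrt d},\qquad \|V\|_q\le9\,\sigma_q(X).$$

The first step of the proof is a randomized variant of orthogonal greedy approximation; compare [DT].

*Proof.* Write $\sigma=\sigma_q(X)$. Let $\mathcal M$ be the convex set of finitely supported probability measures on the Euclidean unit ball.

**Step 1: a fixed measure.** Fix $\nu\in\mathcal M$, and define $F\ge0$ on $\mathbb R^m$ by
$$F(x)^p=\min_{v\in\mathbb R^m}\Big\{\int|\langle x-v,z\rangle|^p\,\nu(dz)+d^{-p/2}|v|^p\Big\}.\tag{3}$$
The objective is jointly continuous, strictly convex in $v$, and at least $d^{-p/2}|v|^p$. So the minimizer $v_\nu(x)$ is unique and continuous in $x$. We claim that
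$$\|F(X)\|_q\le9\sigma/\sqrt d.\tag{4}$$

Let $z_1,\dots,z_d$ be independent with law $\nu$, and independent of $X$. Let $\Pi_j$ be the orthogonal projection onto $\operatorname{span}(z_1,\dots,z_j)$, with $\Pi_0=0$. For fixed $x$, put
$$\xi_j=|\langle x-\Pi_{j-1}x,z_j\rangle|+d^{-1/2}|\Pi_{j-1}x|.$$
Using $(a+b)^p\ge a^p+b^p$ and testing (3) with $v=\Pi_{j-1}x$, we get
$$\mathbb E[\xi_j^p\mid z_1,\dots,z_{j-1}]\ge F(x)^p.$$
Since $\xi_j$ depends only on $z_1,\dots,z_j$, successive conditioning gives
$$F(x)^q\le\mathbb E_z\prod_{j=1}^d\xi_j^p.\tag{5}$$

On the other hand, $z_j=\Pi_jz_j$, so $|\langle x-\Pi_{j-1}x,z_j\rangle|\le|(\Pi_j-\Pi_{j-1})x|$. The vectors $(\Pi_j-\Pi_{j-1})x$ are orthogonal and sum to $\Pi_dx$. Also $|\Pi_{j-1}x|\le|\Pi_dx|$. Hence
$$\Big(\sum_{j=1}^d\xi_j^2\Big)^{1/2}\le2|\Pi_dx|.$$
By (5) and the arithmetic–geometric mean inequality,
$$F(x)^q\le(2/\sqrt d)^q\,\mathbb E_z|\Pi_dx|^q.$$

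The unit ball of the range of $\Pi_d$ has a $1/2$-net $\mathcal N$ with at most $5^d$ points, and $|\Pi_dx|\le2\max_{z\in\mathcal N}|\langle x,z\rangle|$. Thus $\mathbb E_X|\Pi_dX|^q\le2^q5^d\sigma^q$ for every choice of $z_1,\dots,z_d$. It follows that $\|F(X)\|_q\le4\cdot5^{1/p}\sigma/\sqrt d$. This proves (4), because $4\sqrt5<9$.

**Step 2: minimax.** Let $\mathcal K$ be the set of $\mathbb R^m$-valued measurable functions $V$ of $X$ with $\|V\|_q\le9\sigma$. It is a closed ball in a reflexive Banach space, so it is convex and weakly compact. The function
$$f(V,\nu)=\int\mathbb E|\langle X-V,z\rangle|^p\,\nu(dz)$$
is affine in $\nu$. It is convex and norm-continuous in $V$, hence weakly lower semicontinuous. Under these hypotheses, Fan's minimax theorem [F] gives
$$\min_{V\in\mathcal K}\sup_{\nu\in\mathcal M}f(V,\nu)=\sup_{\nu\in\mathcal M}\min_{V\in\mathcal K}f(V,\nu).$$

For each $\nu$, (3) gives $|v_\nu(X)|\le\sqrt d\,F(X)$, so $v_\nu(X)\in\mathcal K$ by (4). Moreover,
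$$f(v_\nu(X),\nu)\le\mathbb EF(X)^p\le(9\sigma/\sqrt d)^p.$$
Therefore a single $V\in\mathcal K$ satisfies $f(V,\nu)\le(9\sigma/\sqrt d)^p$ for every $\nu$. Take $\nu$ to be a point mass, and set $U=X-V$. ∎

## 3. Chains with controlled norms

Fix $p\ge2$, and recall that $p_k=2^kp$. We use the following standard form of the union bound.

**Lemma 5.** *Let $b>0$. For $0\le k\le N$, let $\mathcal Z_k$ be a collection of at most $e^{bp_k}$ random variables or vectors $\xi$ with $\|\xi\|_{p_k}\le1$. Then*
$$\Big\|\max_k\max_{\xi\in\mathcal Z_k}|\xi|\Big\|_p\le2e^{b+1}.$$

*Proof.* Let $G$ denote the maximum. Since $p_k\ge p$,
$$(G/e^{b+1})^p\le1+\sum_k\sum_{\xi\in\mathcal Z_k}(|\xi|/e^{b+1})^{p_k}.$$
The expectation of the right side is at most $1+\sum_ke^{-p_k}\le2$. ∎

**Proposition 6.** *Let $X=(X_t)_{t\in T}$ be a finite family of random vectors with $\Lambda_p(X)<\Lambda<\infty$. For every sufficiently large $N$ there are:*

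- *deterministic partitions $\mathcal P_0,\dots,\mathcal P_N$ of $T$, not necessarily nested, with $\#\mathcal P_k\le e^{2p_k}$;*
- *random vectors $a_k(t)$ and a random variable $R\ge0$, all measurable functions of $X$,*

*such that the following hold, with $a_{-1}=0$.*

*(i) The vector $a_k(t)$ depends on $t$ only through its cell in $\mathcal P_k$, and $a_N(t)=X_t$.*

*(ii) For all $k$ and $t$ we have $|a_k(t)|\le|X_t|+R$, and $\|R\|_p\le C\Lambda$.*

*(iii) For all $t$ we have $\sum_{k=0}^N\sigma_{p_k}\big(a_k(t)-a_{k-1}(t)\big)\le C\Lambda$.*

*Proof.* Choose a $p$-chain such that the numbers
$$\delta_j(t)=\sigma_{p_j}(X_{\pi_jt}-X_{\pi_{j-1}t})$$
satisfy $\sum_j\delta_j(t)\le\Lambda$ for all $t$. Its length $N$ can be increased by appending identity maps. Below, all indices $j,k$ lie in $\{0,\dots,N\}$.

Almost surely we can write
$$X_{\pi_jt}-X_{\pi_{j-1}t}=\delta_j(t)H_j(t),$$
taking $H_j(t)=0$ when $\delta_j(t)=0$. Then $\sigma_{p_j}(H_j(t))\le1$. For each $j$ there are at most $e^{2p_j}$ distinct random vectors $H_j(t)$.

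**The partitions.** Let $r_k(t)$ be the smallest positive integer multiple of $2^{-k}\Lambda$ such that
$$\delta_j(t)\le2^{(j-k)/4}r_k(t)\quad\text{for all }j>k.\tag{6}$$
Then $r_k(t)\le\Lambda$, so $r_k$ takes at most $2^k$ values. Also,
$$r_k(t)\le2^{-k}\Lambda+\sum_{j>k}2^{-(j-k)/4}\delta_j(t).$$
Summing over $k$ gives
$$\sum_kr_k(t)\le8\Lambda.\tag{7}$$
Let $\mathcal P_k$ be the partition into level sets of $t\mapsto(\pi_kt,r_k(t))$. It has at most $2^ke^{p_k}\le e^{2p_k}$ cells.

**The approximations.** Fix $k$ and $E\in\mathcal P_k$. Let $\tau$ be the random point of $E$ that minimizes $|X_t|$ over $t\in E$, with ties broken by a fixed ordering.

Let $j>k$. For every $z$, the quantity $|\langle H_j(\tau),z\rangle|^{p_j}$ is at most the sum of $|\langle H,z\rangle|^{p_j}$ over the distinct random vectors $H=H_j(t)$. Hence $\sigma_{p_j}(H_j(\tau))\le e^2$. Apply Lemma 4 with exponents $p_{k+1}$ and $p_j=2^{j-k-1}p_{k+1}$. It gives $H_j(\tau)=U_{k,E,j}+V_{k,E,j}$, where
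$$\sigma_{p_{k+1}}(U_{k,E,j})\le C2^{-(j-k)/2},\qquad \|V_{k,E,j}\|_{p_j}\le C.\tag{8}$$
For $t\in E$, define
$$a_k(t)=X_\tau-\sum_{j>k}\delta_j(\tau)V_{k,E,j}=X_{\pi_kt}+\sum_{j>k}\delta_j(\tau)U_{k,E,j}.\tag{9}$$
The two expressions agree because $\pi_k\tau=\pi_kt$ and $X_\tau=X_{\pi_k\tau}+\sum_{j>k}\delta_j(\tau)H_j(\tau)$. The cells of $\mathcal P_N$ are singletons, so (i) holds.

**Proof of (ii).** Put $R=\Lambda\max_{k,E,j}|V_{k,E,j}|$. For $t\in E$ we have $|X_\tau|\le|X_t|$ and $\sum_j\delta_j(\tau)\le\Lambda$. So the first expression in (9) gives $|a_k(t)|\le|X_t|+R$.

For a given $j$, the number of pairs $(k,E)$ with $k<j$ is at most $je^{p_j}\le e^{2p_j}$. Lemma 5 and (8) therefore give $\|R\|_p\le C\Lambda$.

**Proof of (iii).** For $t\in E$ we have $r_k(\tau)=r_k(t)$. By (6) and the second expression in (9),
$$|\langle a_k(t)-X_{\pi_kt},z\rangle|\le r_k(t)\sum_{j>k}2^{(j-k)/4}|\langle U_{k,E,j},z\rangle|.$$
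The coefficients on the right are deterministic. Minkowski's inequality and (8) yield
$$\sigma_{p_{k+1}}\big(a_k(t)-X_{\pi_kt}\big)\le Cr_k(t)\sum_{j>k}2^{-(j-k)/4}\le Cr_k(t).$$
Consequently, with $r_{-1}=0$,
$$\sigma_{p_k}\big(a_k(t)-a_{k-1}(t)\big)\le Cr_k(t)+\delta_k(t)+Cr_{k-1}(t).$$
Sum over $k$ and use (7). ∎

## 4. Proof of Theorem 2

We first prove a self-normalized bound for inner products.

**Proposition 7.** *Let $X=(X_t)_{t\in T}$ and $Y=(Y_t)_{t\in T}$ be independent finite families of random vectors in $\mathbb R^m$. Suppose $\Lambda_p(X),\Lambda_p(Y)<\Lambda<\infty$. Then there is a random variable $\Gamma\ge0$ with $\|\Gamma\|_p\le C\Lambda$ such that, almost surely,*
$$|\langle X_s,Y_t\rangle|\le\Gamma\big(|X_s|+|Y_t|\big)+\Gamma^2\qquad\text{for all }s,t\in T.$$

*Proof.* Apply Proposition 6 to $X$ and to $Y$ with the same $N$, obtaining $(a_k,R)$ and $(b_k,R')$. Write $\Delta a_k=a_k-a_{k-1}$ and $\Delta b_k=b_k-b_{k-1}$. Telescoping gives
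$$\langle X_s,Y_t\rangle=\sum_{k=0}^N\langle\Delta a_k(s),b_k(t)\rangle+\sum_{k=0}^N\langle a_{k-1}(s),\Delta b_k(t)\rangle.\tag{10}$$
Let $\mathcal Z_k$ consist of the random variables
$$\frac{\langle\Delta a_k(s),b_k(t)\rangle}{\sigma_{p_k}(\Delta a_k(s))\,|b_k(t)|}\quad\text{and}\quad\frac{\langle a_{k-1}(s),\Delta b_k(t)\rangle}{|a_{k-1}(s)|\,\sigma_{p_k}(\Delta b_k(t))},\qquad s,t\in T,$$
with $0/0=0$. Each is determined by its type and at most three partition cells. Hence $\#\mathcal Z_k\le2e^{6p_k}\le e^{7p_k}$.

Each of these variables has $L_{p_k}$ norm at most $1$. For the first type, condition on $Y$. This fixes $b_k(t)/|b_k(t)|$ and does not change the law of $\Delta a_k(s)$. For the second type, condition on $X$.

By Lemma 5, $G=\max_k\max_{\xi\in\mathcal Z_k}|\xi|$ satisfies $\|G\|_p\le C$. Now (10) and Proposition 6(ii), (iii) give, for an absolute constant $C_0$,
$$|\langle X_s,Y_t\rangle|\le C_0\Lambda G\big(|Y_t|+R'+|X_s|+R\big).$$
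Take $\Gamma=C_0\Lambda G+R+R'$. ∎

*Proof of Theorem 2.* We may assume $\Lambda_p(S)<\infty$. Fix $\Lambda>\Lambda_p(S)$. We use the standard decoupling by a random subset, as in [BM].

For $I\subset\{1,\dots,n\}$, put $S^I_t=\sum_{i\in I}X^i_t$. By independence and centering, $S^I_t$ is the conditional expectation of $S_t$ given the families $X^i$, $i\in I$. Conditional expectation does not increase weak moments, so $\Lambda_p(S^I)\le\Lambda_p(S)$.

Apply Proposition 7 to the independent families $S^I$ and $S^{I^c}$, obtaining $\Gamma_I$. Let $\mathbb E_I$ denote the uniform average over subsets $I$, and put $\Gamma=(\mathbb E_I\Gamma_I^2)^{1/2}$. Since $p\ge2$, Jensen's inequality gives $\|\Gamma\|_p\le C\Lambda$.

For every $t$,
$$|S_t|^2-Q_t^2=\sum_{i\ne j}\langle X^i_t,X^j_t\rangle=4\,\mathbb E_I\langle S^I_t,S^{I^c}_t\rangle.\tag{11}$$
Since $S_t=S_t^I+S_t^{I^c}$, this identity also gives
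$$\mathbb E_I\big(|S^I_t|+|S^{I^c}_t|\big)^2\le2\,\mathbb E_I\big(|S^I_t|^2+|S^{I^c}_t|^2\big)=|S_t|^2+Q_t^2\le(|S_t|+Q_t)^2.$$
Let $Z_t=\big||S_t|-Q_t\big|$. By (11), Proposition 7 and the Cauchy–Schwarz inequality for $\mathbb E_I$,
$$Z_t\,(|S_t|+Q_t)\le4\Gamma\,(|S_t|+Q_t)+4\Gamma^2.$$
If $Z_t>0$, multiply by $Z_t/(|S_t|+Q_t)\le1$ to get $Z_t^2\le4\Gamma Z_t+4\Gamma^2$. Thus $Z_t\le5\Gamma$ for all $t$, and $\|\max_tZ_t\|_p\le C\Lambda$. Let $\Lambda$ decrease to $\Lambda_p(S)$. ∎

## 5. Proofs of Theorems 1 and 3

We use two classical results.

**Moments of sums** ([GK], [HMO]; see also [KC, Theorem 3.1]). Let $0<\alpha\le2$, and let $\xi_i$ be independent mean-zero random variables with $\|\xi_i\|_{\psi_\alpha}\le K$. Then, for $q\ge2$ and $h\in\mathbb R^n$,
$$\Big\|\sum_ih_i\xi_i\Big\|_q\le C_\alpha K\big(\sqrt q\,|h|+q^{1/\alpha}|h|_\beta\big).\tag{12}$$

**Talagrand's theorem on canonical processes** ([T1], [T2]). For $1\le\alpha\le2$ and finite $T\subset\mathbb R^n$,
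$$\gamma_2(T,\ell_2)+\gamma_\alpha(T,\ell_\beta)\le C_\alpha\,\mathbb E\sup_{x\in T}\langle\eta,x\rangle.\tag{13}$$
For $\alpha=2$ this is the majorizing measure theorem, $\gamma_2(T,\ell_2)\le Cw(T)$.

In Theorems 1 and 3 we may assume that $T$ is finite. Indeed, all bounds are monotone in $T$, and by continuity the suprema can be taken over a countable dense subset. Monotone convergence then gives the general case.

*Proof of Theorem 3.* (a) Applying (12) to $\xi_i=\langle A_i,z\rangle$ gives
$$\sigma_q(Ah)\le C_\alpha K\big(\sqrt q\,|h|+q^{1/\alpha}|h|_\beta\big).\tag{14}$$
Choose sequences of partitions $(\mathcal A_j)$ and $(\mathcal B_j)$ that attain $\gamma_2(T,\ell_2)$ and $\gamma_\alpha(T,\ell_\beta)$ up to a factor $2$. Let $l\ge0$ be the integer with $2^{l+1}\le p<2^{l+2}$.

The common refinement of $\mathcal A_{k+l}$ and $\mathcal B_{k+l}$ has at most $2^{2^{k+l+1}}\le e^{p_k}$ cells. Fix one point in each cell, and let $\pi_kx$ be the chosen point in the cell of $x$. Since $T$ is finite, the cells are eventually singletons, so this defines a $p$-chain.

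By (14),
$$\sigma_p(A\pi_0x)\le C_\alpha K\big(\sqrt p\,\operatorname{rad}_2(T)+p^{1/\alpha}\operatorname{rad}_\beta(T)\big).$$
For $k\ge1$, put $j=k+l-1$. Both $\pi_kx$ and $\pi_{k-1}x$ lie in $\mathcal A_j(x)\cap\mathcal B_j(x)$, and $p_k\le8\cdot2^j$. Hence
$$\sigma_{p_k}\big(A(\pi_kx-\pi_{k-1}x)\big)\le C_\alpha K\big(2^{j/2}\operatorname{diam}_{\ell_2}\mathcal A_j(x)+2^{j/\alpha}\operatorname{diam}_{\ell_\beta}\mathcal B_j(x)\big).$$
Summing over $k$, we obtain
$$\Lambda_p\big((Ax)_{x\in T}\big)\le C_\alpha KM_p(T).\tag{15}$$
Theorem 2 now gives (a).

(b) Let $\varepsilon_i$ be independent random signs, independent of $A$. Let $B$ be the $1\times n$ matrix with entries $\varepsilon_i(|A_i|-\lambda)$. By the triangle inequality and Khintchine's inequality,
$$\big||Dx|-\lambda|x|\big|\le|(D-\lambda I)x|\le\sqrt2\,\mathbb E_\varepsilon|Bx|.$$
For a real-valued family, weak moments are ordinary moments. So Lemma 5, applied to the normalized increments along a $p$-chain, gives
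$$\Big\|\max_{x\in T}|Bx|\Big\|_p\le C\Lambda_p\big((Bx)_{x\in T}\big)\le C_\alpha LM_p(T).$$
The last step is (15) for the matrix $B$. Jensen's inequality and (a) give (b).

(c) By Jensen's and Khintchine's inequalities, $\mathbb E|\langle\eta,x\rangle|\ge\mathbb E|\eta_1|\,|x|/\sqrt2$. Hence
$$\operatorname{rad}_\beta(T)\le\operatorname{rad}_2(T)\le C_\alpha W_\alpha(T).$$
Together with (13), this gives $M_2(T)\le C_\alpha W_\alpha(T)$. Apply (a) with $p=2$. ∎

*Proof of Theorem 1.* Since $W_2(T)=\gamma(T)/\sqrt2$, the expectation bound is Theorem 3(c) with $\alpha=2$. Theorem 3(a) and the majorizing measure theorem give
$$\|\operatorname{dev}(A,T)\|_p\le CK\big(w(T)+\sqrt p\,\operatorname{rad}_2(T)\big),\qquad p\ge2.$$
For $u\ge1$, the tail bound follows from Markov's inequality with $p=2u^2$. For $u<1$ it is trivial, because $3e^{-u^2}>1$. ∎

### Sharpness

The linear dependence on $K$ is forced by homogeneity. To see that the dependence on $T$ is sharp, let $1\le\alpha\le2$ and $T=T_0\times T_0$, where $T_0=-T_0$ is any nonempty bounded set. Let $A=(\eta,\eta')$ consist of one row, with $\eta'$ an independent copy of $\eta$. Then $K\le C_\alpha$.

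The points $(x,y)$ and $(x,-y)$ have the same value of $|D\,\cdot|$. For real $a,b$ we have $\big||a+b|-|a-b|\big|=2\min(|a|,|b|)$. Consequently,
$$\operatorname{dev}(A,T)\ge\min(\zeta,\zeta'),\qquad \zeta=\sup_{x\in T_0}|\langle\eta,x\rangle|,\quad \zeta'=\sup_{y\in T_0}|\langle\eta',y\rangle|.$$
Since $\eta$ is log-concave, Borell's lemma gives $\|\zeta\|_2\le C\,\mathbb E\zeta$. The Paley–Zygmund inequality then gives $\mathbb P(\zeta\ge\mathbb E\zeta/2)\ge c$. By independence,
$$\mathbb E\operatorname{dev}(A,T)\ge c\,W_\alpha(T_0)\ge \tfrac c2\,W_\alpha(T).$$
Thus the expectation bounds in Theorem 1 and Theorem 3(c) are attained, up to constants, on every such set.
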